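\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\T}{\mathcal T}
\newcommand{\Lat}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{\bf Birkhoff's theorem in higher dimensions\\ and the volume of Latin square polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small
Birkhoff's theorem is false for arrays with three or more indices, and Latin squares are only a vanishing fraction of the vertices of the tristochastic polytope. We prove that their convex hull nevertheless fills this polytope up to a proportion $\ee^{-\Theta(n)}$ of its volume. The same holds for permutations of every higher dimension. An exponential upper bound holds for all multi-index assignment polytopes, including those of mutually orthogonal Latin squares. These results follow from a deterministic criterion: a multistochastic array with no large marginals and few small entries is exactly a convex combination of integral ones. We verify the criterion for typical arrays by the maximum entropy principle, and we prove it by combining a random greedy packing, Keevash's decomposition theorem and a separation argument.
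\end{abstract}

\section{Introduction and main results}

Let $n\in\N$, and call a non-negative $n\times n\times n$ array \emph{tristochastic} if its entries sum to $1$ along every axis-parallel line. These arrays form a polytope $\T_n$ whose integer points are the Latin squares of order $n$. We write $\Lat_n$ for the convex hull of the Latin squares. With two indices instead of three, the corresponding polytopes coincide by Birkhoff's theorem \cite{Bir}. With three they do not (see \cite{FS}), and Linial and Luria \cite{LL} showed that
\[
\#\{\text{vertices of }\T_n\}\ \ge\ \big(\#\{\text{vertices of }\Lat_n\}\big)^{3/2-o(1)}.
\]
This bound was recently improved in \cite{LLT}. One source of the discrepancy is easy to see. In the cyclic sequence of cells
\begin{equation}\label{eq:cycle}
(1,1,1),\ (2,1,1),\ (2,2,1),\ (3,2,1),\ (3,2,2),\ (1,2,2),\ (1,1,2),
\end{equation}
any two consecutive cells lie on a common line. A Latin square therefore contains at most three of them. So the seven entries sum to at most $3$ on $\Lat_n$, whereas the line sums only give the bound $7/2$.

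Which tristochastic arrays are mixtures of Latin squares is a long-standing problem. Euler, Burkard and Grommes \cite{EBG} studied the facets of $\Lat_n$, and Cui, Li and Ng \cite{CLN} studied the question for stochastic tensors. A tractable complete answer is not expected, since linear optimization over $\Lat_n$ is NP-hard \cite{Fri}. For more indices, even the dimension of the integer hull is a subject of research \cite{AMM,Lee}. The known positive results are approximate. The theorems of Pippenger and Spencer \cite{PS} and Kahn \cite{Kahn} round a fractional solution with small entries to \emph{partial} Latin squares. Garbe, Hancock, Hladk\'y and Sharifzadeh \cite{GHHS} approximate limit objects by complete Latin squares in a cut distance. As for volumes, Barvinok and Rudelson \cite{BR} obtained
\[
\log\vol(\T_n)=n^3-(n-1)^3\log n+O(n^2).
\]
We know of no comparable result for $\Lat_n$. In particular, it appears to have been open whether $\vol(\Lat_n)/\vol(\T_n)$ stays away from zero.

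We show that this ratio tends to $1$, determine the order of the exponent in the error, and treat any number of indices. There are two difficulties. Membership in $\Lat_n$ is an exact condition, so approximate rounding is not enough. Moreover, a typical array has entries far below the average $1/n$, and even a small additive error would exceed them.

\subsection{Main results}

Fix integers $q>r\ge1$ and put $[n]=\{1,\dots,n\}$. The elements of $[n]^q$ are called \emph{cells}. A \emph{$j$-tuple} $f$ assigns values in $[n]$ to $j$ of the $q$ coordinates, and $f\subset e$ means that the cell $e$ extends $f$. For an array $X\in\R^{[n]^q}$ let $X(f)=\sum_{e\supset f}X_e$. Define
\[
\T_n^{q,r}=\big\{X\ge0\,:\,X(f)=1\text{ for every $r$-tuple }f\big\},
\]
and let $\Lat_n^{q,r}$ be the convex hull of its integer points. These points are the \emph{orthogonal arrays} of strength $r$ and index one. For $r=q-1$ they are the higher-dimensional permutations of \cite{LL}, for $r=2$ they are systems of $q-2$ mutually orthogonal Latin squares, and for $r=1$ they are axial assignments. Volumes are taken in the affine hull of $\T_n^{q,r}$, which has dimension $D=\sum_{j>r}\binom qj(n-1)^j$.

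Our first theorem says that Birkhoff's theorem holds for almost every array.

\begin{thmalpha}\label{thm:A}
For all $q>r\ge1$ there is $c>0$ such that, for all sufficiently large $n$,
\[
\frac{\vol(\Lat_n^{q,r})}{\vol(\T_n^{q,r})}\ge1-\ee^{-cn}.
\]
In particular, $\log\vol(\Lat_n^{q,r})=n^q-(q-r)D\log n+O(n^r)$.
\end{thmalpha}

It is a consequence of the following deterministic statement. Each $r$-tuple lies in $\nu:=n^{q-r}$ cells, so the average entry of an array in $\T_n^{q,r}$ is $1/\nu$.

\begin{thmalpha}\label{thm:B}
For all $q>r\ge1$ there is $\delta>0$ with the following property. For every $\tau>0$ there are $\beta>0$ and $n_0$ such that, for $n\ge n_0$, an array $X\in\T_n^{q,r}$ belongs to $\Lat_n^{q,r}$ whenever
\begin{enumerate}
\item[\rm(i)] $X(f)\le\beta$ for every $(r+1)$-tuple $f$, and
\item[\rm(ii)] every $r$-tuple lies in at most $\delta\nu$ cells $e$ with $X_e<\tau/\nu$.
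\end{enumerate}
\end{thmalpha}

For example, every large tristochastic array with entries in $[\tau/n,\beta]$ is a mixture of Latin squares. Neither condition can be dropped (Remark \ref{rmk:sharp}).

Finally, the exponent in Theorem \ref{thm:A} has the right order for Latin squares and for all higher-dimensional permutations. We make no such claim for $r<q-1$.

\begin{thmalpha}\label{thm:C}
For every $q\ge3$ there are $c,C>0$ such that, for all sufficiently large $n$,
\[
\ee^{-Cn}\le1-\frac{\vol(\Lat_n^{q,q-1})}{\vol(\T_n^{q,q-1})}\le\ee^{-cn}.
\]
\end{thmalpha}

\subsection{Typical arrays \& the exponential Gibbs measure}

The following informal picture explains the hypotheses of Theorem \ref{thm:B}. It is not used in the proofs.

Rescale a uniformly distributed point of $\T_n$ so that its entries have mean $1$. Among all laws of non-negative arrays with these means, independent standard exponential entries maximize the entropy. Their joint density is constant on the polytope, so the uniform distribution is this Gibbs measure conditioned on the line sums. There are about $3n^2$ constraints on $n^3$ variables, and one expects the conditioning to be hardly visible locally. For matrices this was made precise by Chatterjee, Diaconis and Sly \cite{CDS}.

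In the Gibbs model, an entry of order $n$ has probability $\ee^{-\Theta(n)}$. The same is true of a line on which a fixed proportion of the entries is very small. These are the two events excluded in Theorem \ref{thm:B}. A violation of the inequality coming from \eqref{eq:cycle} requires only seven entries of order $n$, which accounts for Theorem \ref{thm:C}.

\medskip

Section \ref{sec:prelim} collects the tools that we quote. In Section \ref{sec:typical} we estimate the entries of a random array, and in Section \ref{sec:decomp} we prove Theorem \ref{thm:B}. Theorems \ref{thm:A} and \ref{thm:C} are deduced in Section \ref{sec:volume}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

From now on $q$ and $r$ are fixed, $\T=\T_n^{q,r}$ and $\Lat=\Lat_n^{q,r}$. We put $N=n^q$ and $k=\binom qr$. Let $V$ be the space of arrays $X$ with $X(f)=0$ for all $r$-tuples $f$. Its codimension $m=N-D$ is at most $kn^r$. We write $\one$ for the all-ones array and $\one_e$ for the indicator of a cell $e$. Inequalities and absolute values of arrays are understood entrywise.

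The \emph{type} of a tuple $f$ is the set of coordinates to which it assigns values, and $|f|$ is the size of this set. We write $f+(i,v)$ for the extension of $f$ by the value $v$ in a new coordinate $i$, and $f-i$ for the tuple obtained by forgetting coordinate $i$. A \emph{partial orthogonal array} is a set $M$ of cells no two of which extend the same $r$-tuple. An $r$-tuple is \emph{covered} if some cell of $M$ extends it. Sets of cells are identified with their indicators.

\subsection{Log-concavity \& entropy}

We write $\Ent$ for differential entropy. Marginals and convolutions of log-concave densities are log-concave. If $\xi$ has a log-concave density $p$ on $\R^d$, then
\begin{equation}\label{eq:density}
\ee^{-\Ent(\xi)}\le p(\E\xi)\le\sup p\le\ee^{d-\Ent(\xi)}.
\end{equation}
The first inequality is Jensen's, and for the last one see \cite{BM}. We also use Shearer's inequality (see \cite{MT}): if the sets $F_1,\dots,F_a$ cover every coordinate exactly $b$ times, then $b\,\Ent(\xi)\le\sum_i\Ent(\xi_{F_i})$. Here $\xi_F$ is the restriction of $\xi$ to $F$.

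The next estimates are classical, and we include the short argument.

\begin{lemma}\label{lem:tails}
Let $\xi\ge0$ be a log-concave, possibly constant, random variable with mean $\mu>0$. Then $\Pro[\xi<s]\le s/\mu$ for $s>0$, and $\Pro[\xi\ge t]\le\exp(-t/(\ee\mu))$ for $t\ge\ee\mu$.
\end{lemma}

\begin{proof}
The function $S(t)=\Pro[\xi\ge t]$ is log-concave and $S(0)=1$. Hence $S(t)\le S(s)^{t/s}$ for $t\ge s$. Markov's inequality at $s=\ee\mu$ gives the second claim. If $S(s)=\ee^{-a}$ with $0<a<\infty$, then
\[
\mu=\int_0^\infty S(t)\,dt\le s+\frac{s\,\ee^{-a}}a\le\frac s{1-\ee^{-a}},
\]
which is the first claim. The cases $S(s)\in\{0,1\}$ are immediate.
\end{proof}

\subsection{Completing partial orthogonal arrays}

A \emph{complex} is a set of tuples that is closed under forgetting coordinates. We need the following special case of Keevash's partite decomposition theorem \cite[Theorem 3.1 and Section 7]{Kee}; see also \cite{Kee2}.

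\begin{thm}[Keevash]\label{thm:keevash}
There is an integer $h=h(q,r)\ge k$ such that for every $\rho>0$ there are $\gamma>0$ and $n_0$ for which the following holds when $n\ge n_0$. Let $\Phi$ be a complex containing all $r$-tuples. Let $M$ be a partial orthogonal array, and let $G$ be the set of $r$-tuples that it leaves uncovered. Assume that:
\begin{enumerate}
\item[\rm(E)] For every $i\in[q]$ and every family of at most $h$ tuples of $\Phi$ whose types omit $i$, there are at least $\rho n$ values $v$ such that each $f$ in the family satisfies $f+(i,v)\in\Phi$, and also $f+(i,v)\in G$ if $|f|=r-1$.
\item[\rm(R)] The cells of $\Phi$ all of whose $r$-subtuples lie in $G$ can be given weights in $[\rho/\nu,1/(\rho\nu)]$ such that, for every $f\in G$, the total weight of the cells extending $f$ is within $\gamma$ of $1$.
\end{enumerate}
Then $M$ can be completed to an orthogonal array by adding cells of $\Phi$.
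\end{thm}

In the language of \cite{Kee}, $\Phi$ is a partite $[q]$-complex on $qn$ vertices, and the $q$-partite $r$-graph $G$ is decomposed into copies of $K_q^r$ in $\Phi$. Condition (R) is the regularity hypothesis. Applying (E) to one new vertex at a time gives the extendability hypothesis, with a density that depends only on $\rho$, $q$ and $r$. The divisibility hypothesis holds automatically. Indeed, if $|f|\le r$, the number of members of $G$ of a given type that extend $f$ is $n^{r-|f|}-M(f)$, for every type of size $r$ containing that of $f$.

\section{The entries of a typical array}\label{sec:typical}

We begin by comparing the polytope with its Gibbs measure. The identity in the next proof is due to Barvinok and Hartigan \cite{BH}, and lower bounds of this kind appear in \cite{BR}.

\begin{lemma}\label{lem:gibbs}
We have $\vol(\nu\T)\ge\ee^{N}(2\pi\ee)^{-m/2}$.
\end{lemma}

\begin{proof}
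Let $Y$ be an array of independent standard exponential variables, and let $P$ be the orthogonal projection onto $V^\perp$. The density of $Y$ equals $\ee^{-N}$ on $\nu\T=(\one+V)\cap[0,\infty)^N$. Hence the density of $PY$ at its mean $P\one$ is $\ee^{-N}\vol(\nu\T)$. The vector $PY$ is log-concave and has identity covariance on $V^\perp$, so $\Ent(PY)\le\frac m2\log(2\pi\ee)$. Now apply \eqref{eq:density}.
\end{proof}

Thus the uniform distribution has almost the maximal entropy of one unit per cell. By symmetry, every set of cells inherits this property, and this keeps many entries from being small at the same time.

\begin{proposition}\label{prop:typical}
Let $X$ be uniformly distributed on $\T$.
\begin{enumerate}
\item[\rm(a)] If $f$ is an $(r+1)$-tuple and $\beta n\ge\ee$, then $\Pro[X(f)\ge\beta]\le\exp(-\beta n/\ee)$.
\item[\rm(b)] For every non-empty set $F$ of cells and every $\tau\in(0,1]$,
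\[
\Pro\big[X_e<\tau/\nu\text{ for all }e\in F\big]\le\big(5\,\tau^{1-m/N}\big)^{|F|}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The law of $X$ is invariant under permutations of the values in each coordinate. Hence $\E X(f)=1/n$, and (a) follows from Lemma \ref{lem:tails}.

For (b), let $\Gamma$ be an independent standard Gaussian array and put $\xi=\nu X+\tau\Gamma$. The components of $\xi$ in $V$ and $V^\perp$ are independent, and adding independent noise does not decrease entropy. By Lemma \ref{lem:gibbs},
\[
\Ent(\xi)\ge\log\vol(\nu\T)+\frac m2\log(2\pi\ee\tau^2)\ge N+m\log\tau.
\]
The $N$ translates of $F$ modulo $n$ cover every cell exactly $|F|$ times, and the corresponding restrictions of $\xi$ have the same entropy. Shearer's inequality gives $\Ent(\xi_F)\ge|F|\,\Ent(\xi)/N$. By \eqref{eq:density}, the density of $\xi_F$ is therefore at most $\tau^{-|F|m/N}$.

If $\nu X_e<\tau$ and $|\Gamma_e|\le1$ for all $e\in F$, then $\xi_F\in[-\tau,2\tau]^F$. Since $\Pro[|\Gamma_e|\le1]\ge2/3$, the probability in (b) is at most $(3/2)^{|F|}(3\tau)^{|F|}\tau^{-|F|m/N}$.
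\end{proof}

\section{The decomposition of spread arrays}\label{sec:decomp}

In this section we prove Theorem \ref{thm:B}. We first approximate a given array by a random partial orthogonal array, with a small \emph{relative} error in every cell. We then complete it using only cells that are cheap for a given linear functional. A separation argument removes the remaining error.

\subsection{Partial arrays with prescribed marginals}

The following lemma is a version of the results in \cite{PS,Kahn} in which the uncovered tuples are also evenly distributed. Its proof combines a randomized form of Beck--Fiala rounding \cite{BF,Ban} with the random greedy packing studied by Spencer \cite{Spe} and by R\"odl and Thoma \cite{RT}.

\begin{lemma}\label{lem:greedy}
For every $\eps\in(0,1)$ there is $\beta>0$ such that the following holds for large $n$. If $Z\in\T$ and $Z(f)\le\beta$ for all $(r+1)$-tuples $f$, then there is a random partial orthogonal array $M$ such that
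\begin{enumerate}
\item[\rm(a)] $\big|\Pro[e\in M]-Z_e\big|\le\eps Z_e$ for every cell $e$;
\item[\rm(b)] with probability one, for every $(r-1)$-tuple $f$ and every coordinate $i$ outside its type, at most $\eps n$ of the tuples $f+(i,v)$ are uncovered.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to bounded degree.} Put $\Lambda=\lceil1/\beta\rceil$ and $b=\binom qr+\binom q{r+1}$. Starting from $\Lambda Z$, we modify the array as follows.

Call a cell floating if its current value is not an integer. Call a tuple of size $r$ or $r+1$ active if it lies in more than $b$ floating cells. Each cell extends $b$ tuples of these sizes. So, as long as there are floating cells, they outnumber the active tuples. Hence some non-zero array supported on the floating cells has sum zero over every active tuple. Move along this array, forwards or backwards, until a floating cell reaches an integer. Choose the direction at random so that the expected displacement is zero.

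The process ends in a random integer array $\Lambda t\ge0$ with $\E t=Z$. The sum over a tuple changes only after the tuple has become inactive, and then by at most $b$. Therefore
\begin{equation}\label{eq:t}
|t(f)-1|\le b\beta\quad\text{if }|f|=r,\qquad t(f)\le(b+1)\beta\quad\text{if }|f|=r+1.
\end{equation}
Condition on $t$. We regard the $r$-tuples as vertices and the cells with $t_e>0$ as edges of a $k$-uniform hypergraph. Its degrees are at most $\Lambda+b$. By \eqref{eq:t}, the edges through a vertex have total weight $1+O(\beta)$, and the edges through two distinct vertices have total weight $O(\beta)$.

\emph{Step 2: greedy packing.} Give each edge $e$ an independent Poisson clock of rate $t_e$ on a time interval $[0,T]$. When the clock of $e$ rings, add $e$ to $M$ if all its vertices are still uncovered. For a set $W$ of vertices, let $p_W(s)$ be the probability that all of them are uncovered at time $s$. Then
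\[
p_W'=-\sum_{e\cap W\ne\emptyset}t_e\,p_{W\cup e}.
\]
If $|W|=j$, the edges meeting $W$ exactly once have total weight $j+O(j^2\beta)$. The other edges in the sum have total weight $O(j^2\beta)$.

The function $p(s)=(1+(k-1)s)^{-1/(k-1)}$ satisfies $(p^j)'=-jp^{j+k-1}$. Define
\[
d_j(s)=\limsup_{\beta\to0}\ \sup\big|p_W(s)-p(s)^j\big|\le1,
\]
where the supremum runs over all $n$, all $t\ge0$ satisfying \eqref{eq:t}, and all $W$ of size $j$. By Fatou's lemma,
\[
d_j(s)\le d_j(s_0)+j\int_{s_0}^sd_{j+k-1}(u)\,du\qquad(s\ge s_0).
\]
If all $d_j$ vanish at $s_0$, then $\ell$ iterations give
\[
d_j(s)\le\frac{(s-s_0)^\ell}{\ell!}\prod_{a=0}^{\ell-1}\big(j+a(k-1)\big).
\]
This tends to $0$ as $\ell\to\infty$ whenever $s-s_0\le1/k$. Since $d_j(0)=0$, all $d_j$ vanish identically.

Choose $T$ with $p(T)\le\eps/8$, and note that $\int_0^Tp^k=1-p(T)$. For small $\beta$, each vertex remains uncovered with probability at most $\eps/4$, and
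\begin{equation}\label{eq:marginal}
\Pro[e\in M\mid t]=t_e\int_0^Tp_e(s)\,ds\in\big[(1-\eps/2)t_e,\,(1+\eps/2)t_e\big].
\end{equation}

\emph{Step 3: concentration.} Call a vertex \emph{deep} if there is a sequence of $R$ rings at decreasing times such that the first edge contains the vertex and consecutive edges intersect. We may assume $b\beta\le1$. The expected number of such sequences is then at most $(2kT)^R/R!$, and we fix $R$ so that this is at most $\eps/4$.

Whether a vertex is covered is determined by the rings that can be reached from it along such decreasing sequences. Hence the event that a vertex is deep or uncovered depends only on the clocks within distance $R$ of it. This event has probability at most $\eps/2$.

Consider one of the sets of $n$ vertices in (b). As the degrees are bounded independently of $n$, the number of its deep or uncovered vertices depends on $O(n)$ clocks, and each clock changes it by $O(1)$. By the bounded differences inequality, this number exceeds $\eps n$ with probability $\ee^{-\Omega(n)}$. There are only polynomially many such sets.

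Given $t$, we now condition on the event in (b). Every non-zero $t_e$ is at least $1/\Lambda$, so the probabilities in \eqref{eq:marginal} change by a factor $1+o(1)$, uniformly in $e$ and $t$. Averaging over $t$ gives (a).
\end{proof}

\subsection{Discarding expensive cells}

With $h$ as in Theorem \ref{thm:keevash}, fix the constants
\begin{equation}\label{eq:constants}
\kappa=\min\Big\{\frac1{4q3^q},\frac1{4h}\Big\},\qquad K=\frac{2^{q+1}}\kappa,\qquad A=(q-r)!\,K^{q-r},\qquad\delta=\frac1{2kA}.
\end{equation}
For a non-negative array $u$ and a tuple $f$, let $\bar u(f)$ be the average of $u_e$ over the cells $e\supset f$. Part (c) of the next lemma adapts the regularity boosting of Glock, K\"uhn, Lo and Osthus \cite{GKLO}.

\begin{lemma}\label{lem:complex}
For any two non-negative arrays $u^1,u^2$ there is a complex $\Phi$ containing all $r$-tuples such that:
\begin{enumerate}
\item[\rm(a)] every cell $e\in\Phi$ satisfies $u_e\le A\sum_{f\subset e,\,|f|=r}\bar u(f)$ for both $u=u^1$ and $u=u^2$;
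\item[\rm(b)] if $f\in\Phi$ and $i$ is not in its type, then $f+(i,v)\notin\Phi$ for at most $\kappa n$ values $v$;
\item[\rm(c)] there is $y\in\T$ with $y_e=0$ for $e\notin\Phi$ and $\frac12\le\nu y_e\le\frac32$ for all cells $e\in\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a tuple $f$ with $|f|>r$ \emph{heavy} if $\bar u(f)>K\sum_i\bar u(f-i)$ for $u=u^1$ or $u=u^2$, where $i$ runs over the type of $f$. Let $\Phi$ consist of the tuples that have no heavy subtuple and are not heavy themselves. Applying the reverse inequality $q-r$ times gives (a).

For any tuple $g$, the number $\bar u(g)$ is the average of $\bar u(g+(i,v))$ over $v$. By Markov's inequality, $g+(i,v)$ is heavy for at most $2n/K$ values $v$. Summing over the at most $2^q$ subtuples $g$ of $f$ gives (b).

For (c), let $B$ be the set of cells outside $\Phi$. Adding coordinates one at a time and using (b), we see that
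\begin{equation}\label{eq:B}
\text{at most a fraction $q\kappa$ of the cells extending a tuple of size at most $r$ lie in $B$.}
\end{equation}
For cells $e,e'$ and $I\subset[q]$, let $e^I$ be the cell that agrees with $e$ on $I$ and with $e'$ elsewhere. For $|I|\le r$ put $c_I=\sum_{S\supset I,\,|S|\le r}(-1)^{|S\setminus I|}$, so that $\sum_I|c_I|\le3^q$.

If a function $\varphi$ on the cells depends on only $r$ coordinates, then the M\"obius transform of $I\mapsto\varphi(e^I)$ vanishes on sets of size greater than $r$. Hence $\varphi(e)=\sum_{|I|\le r}c_I\varphi(e^I)$. This means that
\[
\one_e-\sum_{|I|\le r}c_I\one_{e^I}\in V.
\]
For $e\in B$, choose $e'$ uniformly among the cells for which $e^I\in\Phi$ whenever $|I|\le r$. By \eqref{eq:B}, these form a fraction at least $1-2^qq\kappa\ge\frac12$ of all cells. Define
\[
\nu y=\one-\sum_{e\in B}\E\Big[\one_e-\sum_{|I|\le r}c_I\one_{e^I}\Big].
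\]
Then $\nu y\in\one+V$, and $y$ vanishes on $B$.

Fix a cell $g\in\Phi$ and a set $I$ with $|I|\le r$. At most $q\kappa n^{q-|I|}$ cells $e\in B$ agree with $g$ on $I$. For each of them $\Pro[e^I=g]\le2n^{-(q-|I|)}$. Thus $|\nu y_g-1|\le2q\kappa3^q\le\frac12$.
\end{proof}

\subsection{Completion \& separation}

We now combine the two lemmas. It is essential that the error below is weighted by $Z$, so that small entries contribute little to it.

\begin{proposition}\label{prop:round}
Let $\delta$ be as in \eqref{eq:constants}. For every $\tau>0$ there is $\beta>0$ such that the following holds for large $n$. If $Z\in\T$ satisfies conditions {\rm(i)} and {\rm(ii)} of Theorem \ref{thm:B}, then for every $w\in\R^N$ there is an orthogonal array $L$ with
\[
\langle w,L\rangle\ge\langle w,Z\rangle-\frac13\sum_eZ_e|w_e|.
\]
\end{proposition}

\begin{proof}
Choose $\theta>0$ with $2\theta(1+kA/\tau)\le\frac13$. Put $\rho=\theta^h/4$, and let $\gamma$ be given by Theorem \ref{thm:keevash}. Let
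\[
\eps=\min\Big\{\frac\theta2,\ \frac1{4h},\ \frac{\gamma\theta^{k-1}}{3k}\Big\},
\]
and take $\beta$ and the random partial array $M$ from Lemma \ref{lem:greedy}.

Let $u^1$ be the indicator of the cells with $Z_e<\tau/\nu$, and let $u^2_e=|w_e|(1-u^1_e)$. Take $\Phi$ and $y$ from Lemma \ref{lem:complex}. By (ii), every cell $e\in\Phi$ has $u^1_e\le Ak\delta<1$, and hence $u_e^1=0$. Consequently
\begin{equation}\label{eq:cheap}
|w_e|\le A\sum_{f\subset e,\,|f|=r}\bar u^2(f)\quad\text{for all cells }e\in\Phi,\qquad
\sum_{|f|=r}\bar u^2(f)=\frac k\nu\sum_eu^2_e\le\frac k\tau\sum_eZ_e|w_e|.
\end{equation}

Given $M$, delete each of its cells independently with probability $\theta$. Let $M'$ be what remains, and let $G$ be the set of $r$-tuples not covered by $M'$. We claim that (E) and (R) hold for $M'$ with probability $1-o(1)$, uniformly in $M$.

\emph{Verification of} (E). Fix $i$ and a family as in (E). By Lemmas \ref{lem:complex}(b) and \ref{lem:greedy}(b), at least $(1-h\kappa-h\eps)n\ge n/2$ values $v$ have the following two properties: all tuples $f+(i,v)$ lie in $\Phi$, and those of size $r$ are covered by $M$.

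Such a value meets the requirements of (E) if at most $h$ specified cells of $M$ are deleted. These cells have $i$th coordinate $v$. So the events for different $v$ are independent, and each has probability at least $\theta^h$. By Chernoff's bound, at least $\rho n$ of them occur, except with probability $\ee^{-\Omega(n)}$. There are polynomially many families.

\emph{Verification of} (R). For an $r$-tuple $f$, let $S_f$ be the sum of $y_e$ over the cells $e\supset f$ whose other $k-1$ subtuples of size $r$ lie in $G$. Call $e\supset f$ \emph{generic} if these $k-1$ tuples are covered by $k-1$ distinct cells of $M$. A generic cell contributes $\theta^{k-1}y_e$ to $\E[S_f\mid M]$.

We count the other cells. Every $r$-subtuple $f'\ne f$ of $e$ involves a coordinate outside the type of $f$. By Lemma \ref{lem:greedy}(b), at most $k\eps\nu$ cells $e\supset f$ have such a subtuple that is not covered by $M$.

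Next, suppose that two such subtuples are covered by the same cell of $M$. Their union has size at least $r+1$ and involves a coordinate $i$ outside the type of $f$. Its remaining coordinates determine the cell of $M$, and hence the value in coordinate $i$. So this happens for at most $k^2\nu/n$ cells $e$. Since $y(f)=1$ and $y\le3/(2\nu)$, we obtain
\[
\big|\E[S_f\mid M]-\theta^{k-1}\big|\le\tfrac32\big(k\eps+k^2/n\big).
\]

For $g\in M$, let $a_g$ be the $y$-weight of the cells $e\supset f$ that share with $g$ an $r$-tuple other than $f$. Deleting or keeping $g$ changes $S_f$ by at most $a_g$. We have $a_g\le3k/(2n)$ and $\sum_ga_g\le k$, so $\sum_ga_g^2\le2k^2/n$. By the bounded differences inequality, $|S_f-\theta^{k-1}|\le3k\eps\le\gamma\theta^{k-1}$ for all $f$, except with probability $\ee^{-\Omega(n)}$. The weights $\theta^{1-k}y_e$ then satisfy (R). This proves the claim.

\emph{Conclusion.} Given $M$, condition the deletions on (E) and (R). This leaves the law of $M$ unchanged, and $\Pro[e\in M'\mid M]=1-\theta+o(1)$ for $e\in M$. By Lemma \ref{lem:greedy}(a),
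\[
\big|\Pro[e\in M']-Z_e\big|\le2\theta Z_e,\qquad\Pro[f\in G]=1-\sum_{e\supset f}\Pro[e\in M']\le2\theta .
\]
Theorem \ref{thm:keevash} completes $M'$ to an orthogonal array $L$ by cells of $\Phi$. The added cells cover each member of $G$ exactly once and cover nothing else. By \eqref{eq:cheap},
\[
\E\langle w,L\rangle\ge\E\langle w,M'\rangle-A\,\E\sum_{f\in G}\bar u^2(f)\ge\langle w,Z\rangle-2\theta\Big(1+\frac{kA}\tau\Big)\sum_eZ_e|w_e|.
\]
By the choice of $\theta$, some outcome $L$ has the required property.
\end{proof}

To remove the error, we apply the proposition to an array that overshoots $X$ in the direction of $w$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\beta'$ be the constant of Proposition \ref{prop:round} for $\tau/2$, and put $\beta=2\beta'/3$. Suppose that $X$ satisfies (i) and (ii). By the separation theorem, it suffices to find, for every $w\in\R^N$, an orthogonal array $L$ with $\langle w,L-X\rangle\ge0$.

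Linear programming duality gives
\[
\mu:=\max\big\{\langle w,U\rangle:U\in V,\ |U|\le X\big\}=\min_{z\in V^\perp}\sum_eX_e|w_e-z_e|.
\]
Subtracting an element of $V^\perp$ from $w$ changes neither $\mu$ nor $\langle w,L-X\rangle$. We may therefore assume that $\sum_eX_e|w_e|=\mu$.

Let $U$ attain the maximum, and put $Z=X+U/2$. Then $Z\in\T$ and $\frac12X\le Z\le\frac32X$, so $Z$ satisfies (i) and (ii) with parameters $\beta'$ and $\tau/2$. Proposition \ref{prop:round} yields an orthogonal array $L$ with
\[
\langle w,L\rangle\ge\langle w,X\rangle+\frac\mu2-\frac13\cdot\frac32\,\mu=\langle w,X\rangle.\qedhere
\]
\end{proof}

\section{The volume of the exceptional set}\label{sec:volume}

The upper bound for the volume of $\T\setminus\Lat$ now follows from Sections \ref{sec:typical} and \ref{sec:decomp}.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $\delta$ from Theorem \ref{thm:B}, choose $\tau\in(0,1)$ with $2(5\sqrt\tau)^\delta\le1/\ee$, and let $\beta$ be the corresponding constant. Let $X$ be uniform on $\T$. For large $n$ we have $m/N\le1/2$.

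By Proposition \ref{prop:typical}(b) and a union bound over sets of cells, condition (ii) fails at a given $r$-tuple with probability at most $2^\nu(5\sqrt\tau)^{\delta\nu}\le\ee^{-n}$. By Proposition \ref{prop:typical}(a), condition (i) fails at a given $(r+1)$-tuple with probability at most $\exp(-\beta n/\ee)$. There are polynomially many tuples, so Theorem \ref{thm:B} gives $\Pro[X\notin\Lat]\le\ee^{-cn}$.

For the last assertion, Lemma \ref{lem:gibbs} gives $\log\vol(\nu\T)\ge N-O(m)$. The analytic centre of $\nu\T$ is $\one$, so \cite[Theorem 2.2(1)]{BR} gives $\vol(\nu\T)\le(1.19)^m\ee^N$. Finally, $\vol(\T)=\nu^{-D}\vol(\nu\T)$ and $m=O(n^r)$.
\end{proof}

For the lower bound, we show that raising a single entry by a bounded amount costs at most a bounded factor in volume.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Only the lower bound remains. Here $r=q-1$ and $\nu=n$. Let $X$ be uniform on $n\T$, so that all its line sums equal $n$. Put $Q=\{1,2,3\}^q$. For $e=(e_1,\dots,e_q)\in Q$, consider the array
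\[
U^e=\bigotimes_{i=1}^q\big(\one_{e_i}-\one_n\big)\in V,
\]
where $\one_v$ now denotes the $v$th unit vector of $\R^n$. It has $2^q$ non-zero entries, all equal to $\pm1$, and its restriction to $Q$ is $\one_e$. Hence $X_Q$ has a density $g$ on $\R^Q$, and $g(x)$ is proportional to the volume of the slice $\{X\in n\T:X_Q=x\}$.

Let $\Omega$ be the set of $x\ge0$ whose sum along each line of $Q$ is at most $0.9n$. Take $x\in\Omega$ with $g(x)>0$. The uniform distribution on the slice over $x$ is invariant under permutations of the values $4,\dots,n$ in each coordinate. Consider a cell outside $Q$, and the line through it in the direction of a coordinate whose value exceeds $3$. On this line, $n-3$ cells, including the given one, have the same conditional mean. This mean equals $(n-\sigma)/(n-3)$, where $\sigma$ is the total conditional mean of the other three cells.

In particular, all conditional means outside $Q$ are at most $n/(n-3)$. The other three cells lie either all in $Q$ or all outside $Q$. Thus $\sigma\le0.9n$ for large $n$, and every cell outside $Q$ has conditional mean at least $1/10$.

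Put $s_0=2^{-q}/20$. By Lemma \ref{lem:tails}, on at least half of the slice all entries in the support of $U^e$ other than $e$ are at least $s_0$. Suppose that $|s|\le s_0$ and $x_e+s\ge0$. Translation by $sU^e$ maps this part of the slice into the slice over $x+s\one_e$. Therefore
\begin{equation}\label{eq:step}
g(x+s\one_e)\ge\tfrac12\,g(x).
\end{equation}

Every entry of $X$ has mean $1$. By Markov's inequality, $X_Q\in[0,2\cdot3^q]^Q$ with probability at least $1/2$. Hence some point $x^0$ of this box satisfies $g(x^0)\ge c_q$, where $c_q>0$ depends only on $q$.

Extend the seven cells in \eqref{eq:cycle} by coordinates equal to $1$. Let $\mathcal B$ be the box of all $x\in\R^Q$ with values in $[0.43n,0.44n]$ on these cells and in $[0,1]$ on the others. No line contains more than two of the seven cells. So every point of $\mathcal B$ can be reached from $x^0$ by $O(n)$ steps as in \eqref{eq:step} without leaving $\Omega$. Thus $g\ge\ee^{-Cn}$ on $\mathcal B$, and $\mathcal B$ has volume at least $1$.

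If $X_Q\in\mathcal B$, then the seven entries of $X/n$ sum to at least $3.01$, so $X/n\notin\Lat$. Hence $\Pro[X/n\notin\Lat]\ge\ee^{-Cn}$.
\end{proof}

\begin{rmk}\label{rmk:sharp}
Both hypotheses of Theorem \ref{thm:B} are needed, already for Latin squares.

For (i), take $X\in n\T_n$ with $X_Q\in\mathcal B$, as in the last proof. The tristochastic array $(0.999X+0.001\cdot\one)/n$ has all entries at least $0.001/n$. Its seven entries in \eqref{eq:cycle} still sum to more than $3$.

For (ii), let $Y$ be the vertex of $\T_3$ with entries in $\{0,\frac12,1\}$ exhibited in \cite{LL}, and let $n=3a$ with $a$ odd. Replace each entry $Y_e$ by an $a\times a\times a$ block with entries $Y_e/a$. The result is tristochastic and has entries at most $3/n$. Suppose that its support contained a Latin square. The numbers of cells of this square in the blocks, divided by $a^2$, would form an element of $\T_3$ supported within the support of $Y$. As $Y$ is a vertex, this element would equal $Y$. That is impossible, because $a^2/2$ is not an integer.
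\end{rmk}

\end{document}
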